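\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\PG}{\mathsf{PG}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}

\title{Finite point sets whose secants are sublines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Steiner system, projective embedding, subline, linear set, hermitian unital}
\subjclass[2020]{51E20, 05B05, 14N20}

\begin{document}

\begin{abstract}
We classify the finite point sets of a projective space over a field which meet each of their secants in a subline of order $q\geq 32$. Such a set is a projection of a subgeometry $\PG(m,q)$, or a hermitian curve in a subplane of order $q^2$. There is no restriction on the field, the dimension or the number of points. The proof uses vector bundles on the dual plane and heights over its function field.
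\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field and $B$ a finite non-collinear set of points of $\PG(d,F)$. A \textit{secant} of $B$ is a line containing at least two of its points, and a \textit{block} is the intersection of $B$ with a secant. If all blocks have size $k$, then $B$ is a \textit{set of class $[0,1,k]$}. Its points and blocks then form a Steiner system $\cD(B)$, and every projective embedding of a Steiner $2$-design arises in this way. If $\FF_q\subseteq F$, a \textit{subline of order $q$} is the set of points represented by the $\FF_q$-linear combinations of two $F$-independent vectors. We call $B$ a \textit{subline set of order $q$} if all its blocks are sublines of order $q$.

Two families of subline sets are known. Let $V$ be an $\FF_q$-subspace of $F^{d+1}$ of dimension $m+1\geq 3$, which meets every $2$-dimensional $F$-subspace in $\FF_q$-dimension at most $2$. The nonzero vectors of $V$ represent a \textit{$2$-scattered linear set}, see \cite{CMPZ}. It is a projection of a subgeometry, and its design is the point-line design of $\PG(m,q)$. The second family consists of the hermitian curves of $\PG(2,q^2)$, whose design is the \textit{hermitian unital} $\cH(q)$. We consider the question whether there are others.

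For $|F|=q^2$ the answer is known. Lef\`evre-Percsy \cite{LP}, and Faina and Korchm\'aros \cite{FK} proved that a unital of $\PG(2,q^2)$ whose blocks are sublines is a hermitian curve. Ueberberg \cite{Ueb} determined the sets of class $[0,1,k]$ with $k\geq \sqrt{|F|}+1$, extending the theorem of Tallini Scafati \cite{TS} on sets of type $(1,k)$. Over larger fields $B$ can be arbitrarily sparse, and the results known to us need further hypotheses. When the design is prescribed, its embeddings were described by Limbos \cite{Lim} and by Faure and Fr\"olicher \cite{FF} for $\PG(m,q)$, and by Korchm\'aros, Siciliano and Sz\H{o}nyi \cite{KSS} and by Grundh\"ofer, Stroppel and Van Maldeghem \cite{GSV} for $\cH(q)$. When $B$ is a small minimal blocking set, the passage from sublines to linear sets belongs to the linearity conjecture, see Sziklai \cite{Sz1,Sz2}. The recent Szemer\'edi--Trotter bounds in positive characteristic \cite{Lew,MX} apply to sparse sets, but do not describe their structure.

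In this paper, we answer the question over all fields, provided $q\geq 32$.

\begin{theorem}\label{thm:design}
Let $B$ be a subline set of order $q\geq 32$ in $\PG(d,F)$. Then $\cD(B)$ is isomorphic to $\cH(q)$, or to $\PG(m,q)$ for some $m\geq 2$.
\end{theorem}

Together with the known embedding theorems, this gives the classification.

\begin{theorem}\label{thm:main}
Let $B$ be a subline set of order $q\geq 32$ in $\PG(d,F)$. Then one of the following holds:
\begin{enumerate}[(i)]
\item $B$ is a $2$-scattered $\FF_q$-linear set.
\item $\FF_{q^2}$ is a subfield of $F$, and $B$ is a hermitian curve in a subplane of order $q^2$.
\end{enumerate}
\end{theorem}

In particular, $B$ is linear whenever it is not contained in a plane. The bound on $q$ comes from our degree estimates, and the case $q<32$ remains open. So does the classification of the sets of class $[0,1,k]$ whose blocks are not sublines.

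In section \ref{sec:prelim}, we construct rational maps of small degree which contract the lines dual to the points of $B$. The construction is a twisted version of the logarithmic bundle of a line arrangement, see \cite{FV}. In section \ref{sec:levels}, we show that these maps are linear over the field of $q$th powers. The obstruction to the linearity of $B$ is a finite family of curves, which we study in section \ref{sec:special}. In sections \ref{sec:heights} and \ref{sec:nonex}, we remove it by passing to a suitable power of $q$. Here we compare derivatives with Frobenius images, an idea familiar from the work of St\"ohr and Voloch \cite{SV} and of Hefez and Voloch \cite{HV} on curves. Section \ref{sec:proofs} contains the proofs of the two theorems.

\section{Preliminaries}\label{sec:prelim}

Throughout, $q\geq 32$ is a power of the prime $p$. In Theorem \ref{thm:design} we may replace $B$ by any subline set with the same design. Consider the $\FF_q$-algebra generated by the coordinates of the points, by finitely many nonzero scalars which exhibit the blocks as sublines, and by the inverses of these scalars and of the nonzero minors of the coordinate matrix. We apply a homomorphism from this algebra to $\overline{\FF}_q$, and then a general projection. Hence, until the proof of Theorem \ref{thm:main}, we assume that $F=\overline{\FF}_q$ and $d=2$.

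Let $B$ have $v$ points and $b$ blocks, with $r\geq q+1$ blocks through each point. Then $v=qr+1$ and $b=vr/(q+1)$. We fix a coordinate vector $y\in F^3$ for each point of $B$. It determines the line $\ell_y:y\cdot x=0$ of the dual plane. These lines form a curve $\cA$ with equation
\[R=\prod_{y\in B}(y\cdot x)=0.\]
The blocks correspond to the singular points of $\cA$, which we call \textit{nodes}. Each node lies on $q+1$ of the lines, and each $\ell_y$ contains $r$ nodes. A form of degree less than $v$ which vanishes on $\cA$ is zero. The function field of the dual plane is denoted by $K$.

Powers of vectors and matrices are taken entrywise. The entries of a vector or matrix of forms have a common degree; it is \textit{primitive} if they have no common factor. If $X$ is primitive, then every vector or matrix of forms proportional to $X$ is the product of $X$ and a form. In particular, if all partial derivatives $\partial X$ are proportional to $X$, then they vanish and $X$ is a $p$th power.

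\begin{definition}
Let $a\in\mathbb{Z}$. A vector $Y$ of three forms is a \textit{contraction of type $a$} if, for every $y\in B$, the restriction of $Y$ to $\ell_y$ is a multiple of $y^{q^a}$.
\end{definition}

\begin{lemma}\label{lm:contr}
For every $a\in\mathbb{Z}$ there is a primitive contraction $Y_a$ of type $a$ such that the following hold:
\begin{enumerate}[(i)]
\item $r\leq \deg Y_a<(1+2q^{-2})r<1.002\,r$.
\item $Y_a$ vanishes at the nodes and is not a $p$th power.
\item Every contraction of type $a$ and degree at most $2r$ is a multiple of $Y_a$.
\item If $a\geq 0$ and $q^a\leq 16r$, then $Y_a\cdot x^{q^a}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar y\in F^2$ be the image of $y^{q^a}$ under a general linear map $F^3\to F^2$. No two of these vectors are proportional. Let $\cK$ be the kernel of
\[\cO^2\longrightarrow\bigoplus_{y\in B}\cO_{\ell_y},\qquad G\longmapsto\bigl(\det(G,\bar y)\bigr)_y.\]
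It is reflexive, hence a vector bundle of rank $2$. The cokernel is supported at the nodes. Write the block of a node as $\{\alpha y'+\beta y''\mid(\alpha:\beta)\in\PG(1,q)\}$. There are affine coordinates $s,t$ in which the lines through the node are $\alpha s+\beta t=0$. If $G=G'\bar y'+G''\bar y''$, the condition imposed by such a line is that $sG'+tG''$ vanishes on it. Thus the part of degree $j$ of the cokernel has dimension $\max(q-1-j,0)$, and each node contributes length $\binom q2$. It follows that
\[\chi(\cK(j))=2\binom{j+2}{2}-v(j+1)+b\binom q2,\]
that is, $c_1=-v$ and $c_2=\binom v2-b\binom q2=bq$.

We have $c_1^2>4c_2$, so $\cK$ is not stable by Schwarzenberger's inequality \cite{Sch}. (The usual proof works in every characteristic: a stable bundle has $\chi(\mathcal{E}nd\,\cK)\leq 1$, while $\chi(\mathcal{E}nd\,\cK)=c_1^2-4c_2+4$.) Hence the least $e$ for which $\cK(e)$ has a nonzero section $G$ satisfies $e\leq v/2$. This section has finitely many zeros, so $c_2(\cK(e))\geq 0$, or $e(v-e)\leq bq$. If $e\geq\delta r$, this implies $\delta(1-\delta/q)\leq q/(q+1)$, which is false for $\delta=1+2q^{-2}$.

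Write $G=UG_0$ with $G_0$ primitive. Then $G_0$ satisfies the conditions of all lines not dividing $U$. Suppose that $\ell_y$ divides $U$. If $j$ lines not dividing $U$ pass through a node of $\ell_y$, then $sG_0'+tG_0''$ has order at least $j$ there, so the restriction of $\det(G_0,\bar y)$ to $\ell_y$ has order at least $j-1$. This gives at least $v-\deg U-r>\deg G_0$ zeros, and the restriction vanishes. By the minimality of $e$, $G$ is primitive.

On $\ell_y$ we have $G=f_y\bar y$ with a form $f_y\neq 0$. For the points of a block, $y^{q^a}$ is a fixed linear function of $\bar y$. Hence the vectors $f_y\,y^{q^a}$ define a section of $\cO_{\cA}(e)^3$, which extends to a vector $Y_a$ of forms. As $e<v$, it projects to $G$, so it is primitive. Any contraction vanishes at the nodes. Thus $f_y$ has at least $r$ distinct zeros, which gives (i) and (ii). Finally, if $Y$ is as in (iii), then $Y\times Y_a$ vanishes on $\cA$ and has degree less than $v$. The same holds for the form in (iv).
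\end{proof}

We fix $n\geq 1$ with $y^{q^n}=y$ for all $y\in B$, and choose the contractions so that $Y_{a+n}=Y_a$. The following observation will be used several times.

\begin{lemma}\label{lm:rank}
Let $T$ be a linear map defined on $F^3$. Suppose that $T(y^\perp)\subseteq\langle w_y\rangle$ for the points $y$ of a block, where no two of the vectors $w_y$ are proportional. Then the rank of $T$ is not $1$.
\end{lemma}

\begin{proof}
Otherwise $T$ would vanish on two of the planes $y^\perp$, and these span $F^3$.
\end{proof}

\section{Levels of a subline set}\label{sec:levels}

\begin{definition}
A power $Q=q^g$, $g\geq 1$, is a \textit{level} of $B$ if for every $a\in\mathbb{Z}$ there is a nonzero $3\times 3$ matrix $N$ over $K^Q$ such that $Nx$ is proportional to $Y_{ag}$.
\end{definition}

\begin{proposition}\label{pr:level}
$q$ is a level of $B$.
\end{proposition}

\begin{proof}
Fix $a$ and a partial derivative $\partial$. For $j\in\{0,a\}$, the vector $Y_j\times Y_{j-1}^q$ is divisible by $R$, and it is nonzero by Lemma \ref{lm:contr}(ii). Let $Rs_j$ be one of its entries, and $w_j$ the entry of $Y_j\times\partial Y_j$ in the same position. (If $a=0$, the two positions may still be chosen independently.) We can arrange that $w_0s_a\neq 0$. On a line $\ell_y$, write $Y_j=f_j\,y^{q^j}$. Differentiating $Rs_j$ and restricting to $\ell_y$, we get $f_js_j\,\partial R=-f_{j-1}^qw_j$. Therefore $w_0s_af_af_{-1}^q=s_0w_af_0f_{a-1}^q$ on $\ell_y$, and
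\[N=\frac1R\Bigl(w_0s_a\,Y_a(Y_{-1}^q)^{\top}-s_0w_a\,Y_{a-1}^qY_0^{\top}\Bigr)\]
is a matrix of forms. Its degree is less than $5r$, because $q\deg Y_j-v<2r/q$ for all $j$. Since $Y_0\cdot x=0$, the vector $Nx$ is proportional to $Y_a$. The rows of $N$ cannot all be multiples of $Y_{-1}^q$, whose degree is at least $qr$. So $s_0w_a\neq 0$, and $N$ has rank $2$.

Remove the common factor of the entries, and write $N=M^\rho$, where $\rho\leq q$ is a power of $p$, as large as possible. Suppose that $\rho<q$. The matrix $M$ maps $(Y_{-1}^{q/\rho})^\perp$ into $\langle Y_{a-1}^{q/\rho}\rangle$. Both vectors are $p$th powers, so every partial derivative $\partial M$ has the same property. Hence, for a vector $u$ of indeterminates, $Mu\times(\partial M)u$ is divisible by the irreducible polynomial $Y_{-1}^{q/\rho}\cdot u$. Its degree in $x$ is less than $10r/\rho<qr/\rho$, so it is zero. As $M$ has rank $2$, this means that $\partial M$ is proportional to $M$. Thus $M$ is a $p$th power, a contradiction.
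\end{proof}

Until the end of section \ref{sec:nonex}, we fix a level $Q=q^g$ and put $X_a=Y_{ag}$, $e_a=\deg X_a$. On a line $\ell_y$, we write $X_a=f_a\,y^{Q^a}$. We choose primitive matrices $M_a$ of forms, depending only on $a$ modulo $n$, such that
\[N_a=M_a^Q\qquad\text{satisfies}\qquad N_ax=\Gamma_aX_a\]
for some form $\Gamma_a$. The Jacobian matrix of $N_ax$ is $N_a$, so
\begin{equation}\label{eq:jac}
N_a=X_a(\nabla\Gamma_a)^\top+\Gamma_a\,DX_a .
\end{equation}

\begin{lemma}\label{lm:N}
After scaling $M_0$, there are a primitive vector $\phi$ of forms and nonzero forms $\Delta_a$ such that the following hold:
\begin{enumerate}[(i)]
\item $\Gamma_a$ is squarefree, $\deg M_a\leq 1.1\,r/Q$ and $\deg\Gamma_a\leq 2.2\,r/Q$.
\item $\Gamma_0=\Delta_0=1$ and $X_0=x\times\phi^Q$. The kernel of $N_a$ is $\langle\phi^Q\rangle$.
\item $N_a(X_{-1}^Q\times u)=-\Delta_a^Q\,(\phi^Q\cdot u)\,X_{a-1}^Q$ for every vector $u$.
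\item $\Gamma_af_af_{-1}^Q=\Delta_a^Qf_0f_{a-1}^Q$ on every line $\ell_y$.
\item $M_a$ vanishes at every node which lies on the curve $\Gamma_a\Delta_a=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $N_a$ is primitive, \eqref{eq:jac} shows that $\Gamma_a$ is nonzero and squarefree. It also shows that $N_a$ has rank at most $1$ on $\Gamma_a=0$. The generic rank is at least $2$, because $X_a$ is not a $p$th power. So $\Gamma_a$ divides a nonzero $2\times 2$ minor of $M_a$, and $\deg\Gamma_a\leq 2\deg M_a$. Together with $Q\deg M_a+1=\deg\Gamma_a+e_a$, this gives (i).

Differentiating $N_ax=\Gamma_aX_a$ along $y^\perp$, we see that
\begin{equation}\label{eq:perp}
M_a(x)\ \text{ maps }\ (y^{1/Q})^\perp\ \text{ into }\ \langle y^{Q^{a-1}}\rangle\qquad\text{for }x\in\ell_y.
\end{equation}
We have $x\cdot N_0x=0$, and the quadratic monomials are independent over the $Q$th powers. So $N_0$ is alternating, say $M_0u=u\times\phi$. An alternating matrix never has rank $1$. Hence $\Gamma_0$ is constant, and we may assume $X_0=x\times\phi^Q$. Then $y^{1/Q}\cdot\phi=0$ on $\ell_y$, and consequently $X_{-1}\cdot\phi=0$. By \eqref{eq:perp}, $M_a\phi$ is a contraction of degree less than $r$, so it is zero.

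By \eqref{eq:perp} and Lemma \ref{lm:contr}(iii), there is a vector $\lambda$ of forms with $M_a(X_{-1}\times u)=(\lambda\cdot u)X_{a-1}$ for all $u$. If $u\cdot\phi=0$, then $X_{-1}\times u$ is proportional to $\phi$, so $\lambda\cdot u=0$. Thus $\lambda=-\Delta_a\phi$ for a form $\Delta_a$, which is nonzero because $M_a$ has rank $2$. Expanding $(X_{-1}\times u)\times\phi$ gives $\Delta_0=1$. This proves (ii) and (iii).

For $x\in\ell_y$, choose $u$ with $y\times u=x$. Then (iii) reads
\[\Gamma_af_af_{-1}^Q=-\Delta_a^Q(\phi^Q\cdot u)f_{a-1}^Q.\]
The case $a=0$ gives $\phi^Q\cdot u=-f_0$, and (iv) follows. By (iii), $M_a$ has rank at most $1$ on $\Delta_a=0$ as well. Now (v) follows from \eqref{eq:perp} and Lemma \ref{lm:rank}.
\end{proof}

Notice that $Q\deg\phi=\deg Y_0-1>0$. Therefore $B$ has a largest level.

\section{Special curves}\label{sec:special}

\begin{definition}
The irreducible factors of the forms $\Gamma_a$ are the \textit{special curves} of level $Q$. We denote by $c$ the sum of the degrees of the distinct special curves.
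\end{definition}

For example, if $B$ is a hermitian curve, then its dual curve is special of level $q$, and there is no special curve of level $q^2$. The next lemma shows that, as in this example, the lines $\ell_y$ are highly tangent to any special curve. For a form $U$ and a point $z\in\ell_y$, let $\ord_{z,y}U$ be the order at $z$ of the restriction of $U$ to $\ell_y$.

\begin{lemma}\label{lm:contact}
\begin{enumerate}[(i)]
\item The forms $\Delta_a$ are constant, and no special curve is a line.
\item Let $C$ be a special curve and $U$ a form of degree at most $20r$. Suppose that $\ord_{z,y}U\geq\ord_{z,y}C$ whenever $\ord_{z,y}C\geq 5$. Then $C$ divides $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be an irreducible factor of $\Gamma_a\Delta_a$. Some entry of $M_a$ is not divisible by $C$. By Lemma \ref{lm:N}(v) and B\'ezout's theorem, the multiplicities of $C$ at the nodes add up to at most $1.1\,r\deg C/Q$. In particular, $C$ is not one of the lines $\ell_y$.

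For each branch $\beta$ of $C$ with centre $z\in\cA$, choose a line $\ell_y$ for which the intersection number $i_\beta=\ord_\beta\ell_y$ is largest. Any other line of $\cA$ through $z$ is transversal to $\beta$, and there are $q$ such lines if $z$ is a node. Counting the intersections of $C$ and $\cA$, we obtain
\begin{equation}\label{eq:sum}
\sum_\beta i_\beta\geq(q-1.1)\,r\deg C .
\end{equation}
With the same choice of $z$ and $y$, we have, for every form $U$,
\begin{equation}\label{eq:min}
\ord_{z,y}C\geq i_\beta\qquad\text{and}\qquad\ord_\beta U\geq\min(i_\beta,\ord_{z,y}U).
\end{equation}
Let $A_j$ be an entry of $X_j$ not divisible by $C$. On each $\ell_y$ it is a multiple of $f_j$.

Suppose that $C$ divides $\Delta_a$, and let $\Gamma'$ be the part of $\Gamma_a$ prime to $C$. Since $\Gamma_a$ is squarefree, Lemma \ref{lm:N}(iv) gives $(Q-1)i_\beta\leq Q\ord_{z,y}(\Gamma'A_aA_{-1})$. By \eqref{eq:min}, the form $(\Gamma'A_aA_{-1})^2$ has order at least $i_\beta$ on every $\beta$. It is prime to $C$ and has degree less than $5r$, contrary to \eqref{eq:sum}. Hence $\Delta_a$ is constant.

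Now Lemma \ref{lm:N}(iv) shows that the centre of every $\beta$ is a zero of $A_0A_{a-1}$. So there are at most $2.004\,r\deg C$ of these branches, and \eqref{eq:sum} yields
\[\sum_{i_\beta\geq 5}i_\beta\geq(q-10)\,r\deg C>20r\deg C.\]
Thus $C$ is not a line, and (ii) follows from \eqref{eq:min} and B\'ezout's theorem.
\end{proof}

From now on, we scale $M_a$ so that $\Delta_a=1$.

\begin{lemma}\label{lm:gradient}
\begin{enumerate}[(i)]
\item $c\leq 3r/Q$.
\item Let $D$ be a product of distinct special curves, and let $a\geq 0$ satisfy $Q^a\deg D\leq 16r$. Then $X_a\times(\nabla D)^{Q^a}$ vanishes to order at least $\frac34Q^a$ along every component of $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be an entry of $X_a\times(\nabla D)^{Q^a}$. On $\ell_y$, this vector equals $f_a\,(y\times\nabla D)^{Q^a}$, and the entries of $y\times\nabla D$ are derivatives of the restriction of $D$ to $y^\perp$. So if $i=\ord_{z,y}D\geq 5$, then
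\[\ord_{z,y}U\geq Q^a(i-1)\geq\tfrac45Q^ai.\]
Let $a\geq 1$. If $D^k$ divides $U$ and $k+1\leq\frac45Q^a$, then Lemma \ref{lm:contact}(ii) applies to $U/D^k$ and to each component of $D$. By induction, $D^k$ divides $U$ for $k=\lfloor\frac45Q^a\rfloor\geq\frac34Q^a$.

By Lemma \ref{lm:N}(i), this applies to $a=1$ and to any single special curve $C$. So, in the local ring of $C$, the vector $X_1$ is congruent modulo $C^k$ to a multiple of $(\nabla C)^Q$. Hence $C^{k-1}$ divides $X_1\times\partial X_1$, which is nonzero for a suitable partial derivative $\partial$. We obtain $(\frac34Q-1)c\leq 2e_1$, and (i) follows. For the remaining case $a=0$ of (ii), apply Lemma \ref{lm:contact}(ii) to $U^2$.
\end{proof}

\begin{lemma}\label{lm:S}
The form $S=X_{-1}^Q\cdot x$ is nonzero and squarefree. On each of its components, we have $N_ax=\lambda X_{a-1}^Q$ for all $a$, with a function $\lambda\neq 0$ independent of $a$.
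\end{lemma}

\begin{proof}
The gradient $X_{-1}^Q$ of $S$ is primitive. On a component of $S$ we can write $x=X_{-1}^Q\times u$ and apply Lemma \ref{lm:N}(iii). The case $a=0$ shows that $\lambda\neq 0$.
\end{proof}

\section{Heights of Frobenius spans}\label{sec:heights}

We choose a line at infinity which is not a component of $S$, and regard forms as elements of $K=F(s,t)$ by dehomogenizing. The equations
\[\tau_a=\Gamma_a\tau_{a-1}^Q,\qquad\tau_{a+n}=\tau_a\]
have a nonzero solution, given by $\tau_0^{1-Q^n}=\prod_{i=0}^{n-1}\Gamma_{-i}^{Q^i}$. The field $L=K(\tau_0)$ is a cyclic extension of $K$ of degree prime to $p$. It is unramified outside the special curves and the line at infinity. Let $\hat L$ be its perfect closure.

For an irreducible plane curve $C$, we write $\nu\mid C$ if $\nu$ is a valuation of $\hat L$ extending $\ord_C$. For a vector $u$, let $\nu(u)$ be the least valuation of an entry. The \textit{height} of a nonzero vector is
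\[H(u)=-\sum_C\deg C\cdot\operatorname*{mean}_{\nu\mid C}\nu(u).\]
By the product formula, it does not change when $u$ is scaled. It is nonnegative, and vanishes only if $u$ is proportional to a vector over $F$. The height $H(E)$ of a subspace is that of its Pl\"ucker vector $\mathbf{p}$. Thus, for any nonzero Pl\"ucker coordinate $p_T$,
\begin{equation}\label{eq:local}
H(E)=\sum_C\deg C\cdot\operatorname*{mean}_{\nu\mid C}\bigl(\nu(p_T)-\nu(\mathbf{p})\bigr),
\end{equation}
and all terms are nonnegative. For any two vectors $u,u'$, we have
\begin{equation}\label{eq:wedge}
\nu\bigl([\mathbf{p}\wedge u,\mathbf{p}\wedge u']\bigr)=\nu(\mathbf{p})+\nu(\mathbf{p}\wedge u\wedge u'),
\end{equation}
where $[\,\cdot\,,\cdot\,]$ is the vector of $2\times 2$ minors. This is clear in an integral basis adapted to $E$. In particular, two subspaces $E,E'$ with a common hyperplane satisfy the well-known inequality
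\begin{equation}\label{eq:submod}
H(E\cap E')+H(E+E')\leq H(E)+H(E').
\end{equation}

\begin{lemma}\label{lm:descent}
Let $E$ be a subspace defined over $L$, and $E'$ a hyperplane of $E$ defined over $L^Q$. If $H(E')>2H(E)+cQ/2$, then $E$ is defined over $L^Q$.
\end{lemma}

\begin{proof}
Otherwise there is a power $\rho\leq Q/2$ of $p$ such that $E$ is defined over $L^\rho$ but not over $L^{p\rho}$. Then $E^{1/\rho}$ is defined over $L$, and its reduced echelon basis shows that it is not preserved by some $\partial\in\{\partial/\partial s,\partial/\partial t\}$. Let $\mathbf{p}$ be a Pl\"ucker vector of $E'^{1/\rho}$ over $L^p$, and $\mathbf{e}=\mathbf{p}\wedge u$ one of $E^{1/\rho}$ over $L$. Then $\partial\mathbf{e}=\mathbf{p}\wedge\partial u$ and $\mathbf{e}\wedge\partial u\neq 0$.

The derivation $\partial$ is regular on the affine plane and logarithmic along the line at infinity, and $C\partial$ is logarithmic along $C$. Since $L/K$ is tame, $\partial$ maps the valuation ring of $\nu$ in $L$ to elements of valuation at least $-\kappa_\nu$, where $\kappa_\nu=1$ over the special curves and $\kappa_\nu=0$ elsewhere. Scaling $\mathbf{e}$ by $\lambda$ scales $[\mathbf{e},\partial\mathbf{e}]$ by $\lambda^2$. So \eqref{eq:wedge} gives
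\[\nu(\mathbf{p})+\nu(\mathbf{e}\wedge\partial u)=\nu([\mathbf{e},\partial\mathbf{e}])\geq 2\nu(\mathbf{e})-\kappa_\nu.\]
Summing, we get $H(E')/\rho\leq 2H(E)/\rho+c$, a contradiction.
\end{proof}

Let $W$ be the space of families $u=(u_a)$ with $u_a\in\hat L^3$ and $a\in\mathbb{Z}/n\mathbb{Z}$. Write $\pi_a(u)=u_a$, and define the semilinear bijection $\sigma$ of $W$ by $(\sigma u)_a=u_{a-1}^Q$. It multiplies heights by $Q$. Put
\[Z=(\tau_aX_a)_a,\qquad E_j=\langle Z,\sigma^{-1}Z,\ldots,\sigma^{1-j}Z\rangle,\qquad H_j=H(E_j).\]
Let $m$ be the least integer with $E_{m+2}=E_{m+1}$. Then $\dim E_j=j$ for $j\leq m+1$. By Lemma \ref{lm:contr}(ii),
\begin{equation}\label{eq:two}
\dim\pi_aE_2=2\qquad\text{for all }a.
\end{equation}

\begin{lemma}\label{lm:heights}
\begin{enumerate}[(i)]
\item $E_2$ is defined over $L$.
\item $H_1\leq e_0+c/(Q-1)\leq 1.01\,r$.
\item $QH_{j+1}\leq H_j-1+3c$ for $1\leq j\leq m$.
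\end{enumerate}
\end{lemma}

\begin{proof}
The map $u\mapsto(\tau_{a-1}^QN_au)_a$ is defined over $L^Q$ and has rank $2$. It sends $x$ to $Z$, and its image contains $\sigma Z$ by Lemma \ref{lm:N}(iii). So the image is $\sigma E_2$, which proves (i).

For every $\nu$, the definition of $\tau_a$ gives
\begin{equation}\label{eq:tau}
\nu(\tau_a)=-\sum_{i\geq 1}\nu(\Gamma_{a+i})Q^{-i}.
\end{equation}
This lies in $[-1/(Q-1),0]$ over a special curve, and is $0$ over the other affine curves. At infinity, put $\varepsilon_a=-\nu(\tau_aX_a)\leq e_a$. By Lemma \ref{lm:N}(iv), the number
\[\varepsilon_a-Q\varepsilon_{a-1}=\deg\Gamma_a+e_a-Qe_{a-1}\]
is independent of $a$. Being periodic, $\varepsilon_a=\varepsilon$ is therefore constant. Hence $\varepsilon\leq H_1\leq\varepsilon+c/(Q-1)$, and (ii) follows.

By Lemma \ref{lm:S}, each entry of $Z\wedge\sigma Z$ is a polynomial multiple of some $\tau_a^Q\tau_{a'}^QS$. Since $\deg S=Qe_{-1}+1\geq Q\varepsilon+1$, we obtain
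\[QH_2\leq(Q+1)\varepsilon-\deg S+3c\leq H_1-1+3c.\]
For $2\leq j\leq m$, we have $E_j\cap\sigma E_j=E_{j-1}$ and $E_j+\sigma E_j=\sigma E_{j+1}$. So \eqref{eq:submod} gives $QH_{j+1}-H_j\leq QH_j-H_{j-1}$, which proves (iii).
\end{proof}

\section{The nonexistence of special curves of the largest level}\label{sec:nonex}

\begin{proposition}\label{pr:nonex}
If $Q$ is the largest level of $B$, then $c=0$.
\end{proposition}

\begin{proof}
Suppose that $c>0$. In five steps, we construct a larger level. Let $J$ be the largest integer with $Q^{J-1}c\leq 16r$. Lemma \ref{lm:gradient}(i) gives $J\geq 2$. For $a\in\mathbb{Z}$, define the linear form $\xi_a(u)=u_a\cdot x^{Q^a}$ on $W$. By Lemmas \ref{lm:contr}(iv) and \ref{lm:S},
\begin{equation}\label{eq:xi}
\xi_a(\sigma^{-i}Z)=\xi_{a+i}(Z)^{1/Q^i},\qquad\xi_0(Z)=\cdots=\xi_{J-1}(Z)=0,\qquad\xi_{-1}(Z)\neq 0.
\end{equation}

Let $C$ be a special curve and $\nu\mid C$. The sequence $\nu(\Gamma_a)\in\{0,1\}$ is not constant, so its least period $P$ is at least $2$. By \eqref{eq:tau}, $\nu(\tau_a)=\nu(\tau_{a'})$ if and only if $a\equiv a'\pmod P$. Hence the indices $a$ for which $\nu(\tau_a)$ is least form a residue class $I$ modulo $P$. Divide $Z$ by $\tau_a$ for one $a\in I$, and call the result $Z_\nu$. Its reduction $\bar Z$ at $\nu$ is nonzero exactly in the components indexed by $I$.

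Claim 1: The vectors $\bar Z,\sigma^{-1}\bar Z,\ldots,\sigma^{-J}\bar Z$ are linearly independent. In particular, $J\leq m$.

Suppose that $\xi_a(\bar Z)=0$ for all negative $a\in I$. Then $X_a^{Q^{-a}}\cdot x=0$ on $C$, and differentiation along $C$ shows that $X_a^{Q^{-a}}$ is the tangent line at $x$. Comparing $a$ with $a-n$, we find that $X_a$ is projectively constant on $C$. So $C$ is a line, contrary to Lemma \ref{lm:contact}(i). Hence there is a largest $a<0$ with $\xi_a(\bar Z)\neq 0$. By \eqref{eq:xi}, the matrix with entries $\xi_{a-k}(\sigma^{-i}\bar Z)$, $0\leq i,k\leq J$, is triangular with nonzero diagonal.

Claim 2: Let $D$ be a product of distinct special curves. If $2\leq j\leq J+1$ and $Q^{j-1}\deg D\leq 16r$, then $H_j\geq\frac34\deg D$.

By \eqref{eq:two}, $E_j$ has a nonzero Pl\"ucker coordinate $p_T$ for which the index set $T$ contains two coordinates of the component $0$. Let $\nu$ lie over a component of $D$. By Claim 1, the Pl\"ucker vector of the basis $\sigma^{-i}Z_\nu$, $0\leq i<j$, has valuation $0$. The vector $\pi_0\sigma^{-i}Z_\nu$ is an integral multiple of $X_i^{1/Q^i}$. By Lemma \ref{lm:gradient}(ii), its cross product with $\nabla D$ has valuation at least $3/4$. As $\nu(\nabla D)=0$, all $2\times 2$ minors in the component $0$ have valuation at least $3/4$, and so has $p_T$. The claim follows from \eqref{eq:local}.

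Claim 3: $E_{J+1}$ is defined over $L$, and some special curve $C$ satisfies $\frac34\deg C>H_{J+1}$.

Let $2\leq j\leq J$ and assume that $E_j$ is defined over $L$. Claim 2 gives $H_j\geq\frac34c$, so $H_{j+1}\leq 5H_j/Q$ by Lemma \ref{lm:heights}(iii). Hence
\[H_j-2H_{j+1}\geq\tfrac{22}{32}\cdot\tfrac34c>\tfrac12c.\]
We apply Lemma \ref{lm:descent} to $\sigma E_{j+1}=E_j+\sigma E_j$ and its hyperplane $\sigma E_j$, and find that $E_{j+1}$ is defined over $L$. The first assertion follows by induction.

Lemma \ref{lm:heights} gives $H_j\leq 1.01\,rQ^{1-j}+3c/(Q-1)$. For $j=J$, the bound $H_J\geq\frac34c$ yields $c\leq 1.55\,rQ^{1-J}$. For $j=J+1$, we then get $H_{J+1}<6rQ^{-J}$. On the other hand, $c>16rQ^{-J}$ by the choice of $J$. If every special curve had degree at most $8rQ^{-J}$, we could choose $D$ with $8rQ^{-J}<\deg D\leq 16rQ^{-J}$, and Claim 2 would give $H_{J+1}>6rQ^{-J}$. So some special curve has degree greater than $8rQ^{-J}$, as required.

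From now on, $\nu$, $P$ and $I$ belong to the curve $C$ of Claim 3. Let $\pi_I$ be the projection of $W$ onto the components indexed by $I$, and put $\rho_j=\dim\pi_IE_j$. Let $k=\lfloor J/P\rfloor$.

Claim 4: $\rho_{J+1}\leq k+1$.

An automorphism of $L/K$ multiplies each $\tau_a$ by a root of unity $\zeta_a$, where $\zeta_a=\zeta_{a-1}^Q$. The diagonal map $(\zeta_a)$ commutes with $\sigma$. Hence, if we divide the component $a$ by $\tau_a$ for every $a$, then $E_{J+1}$ becomes Galois invariant, and so defined over $K$.

The vector $\sigma^{-i}\bar Z$ is supported on $I-i$. By Claim 1, $E_{J+1}$ therefore has a Pl\"ucker coordinate $p_T$ of least valuation such that exactly $k+1$ members of $T$ belong to components in $I$. If $\rho_{J+1}>k+1$, we can exchange a member of $T$ in a component $a'\notin I$ for a coordinate in a component $a\in I$, and obtain $p_{T'}\neq 0$. By the previous paragraph, $p_{T'}/p_T\in(\tau_a/\tau_{a'})K$. Its valuation is nonnegative, and congruent modulo $\mathbb{Z}$ to
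\[\nu(\tau_a/\tau_{a'})\in[-1/(Q-1),0).\]
So it exceeds $3/4$, and it is the same for all valuations over $C$. Now \eqref{eq:local} gives $H_{J+1}\geq\frac34\deg C$, a contradiction.

Claim 5: $Q^P$ is a level.

Let $a\in I$ with $-P\leq a\leq-1$, and let $j+P\leq J+1$. The form $\xi_a$ factors through $\pi_I$. By \eqref{eq:xi}, it vanishes on $\sigma^{-P}E_j$ but not on $E_{j+P}$. As $\sigma^P$ commutes with $\pi_I$, we get $\rho_{j+P}\geq\rho_j+1$. Write $J+1=i+kP$, where $1\leq i\leq P$. Claim 4 gives $\rho_i\leq 1$, so $i=1$ by \eqref{eq:two}. Then $k\geq 1$, and Claim 4 gives $\rho_{P+1}\leq 2$. Thus $\pi_IE_{P+1}=\pi_IE_2$.

The vectors $\pi_0\sigma Z$, $\pi_0Z$, $\pi_0\sigma^{-1}Z$ are independent, because the last two span $x^\perp$ and the first is not in $x^\perp$. If $a>-P$, then $E_{P+1}$ contains $\sigma^{a+1}Z$, $\sigma^aZ$ and $\sigma^{a-1}Z$, so $\dim\pi_aE_{P+1}=3$, which is impossible. Therefore $I=P\mathbb{Z}$.

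The space $\Lambda=\sigma^P\pi_IE_{P+1}=\sigma^P\pi_IE_2$ has dimension $2$, is defined over $L^{Q^P}$, and contains $\pi_IZ$ and $\pi_I\sigma Z$. The projection $\pi_0$ maps it isomorphically onto $\langle X_0,X_{-1}^Q\rangle$. Write this plane as $\psi^\perp$ with $\psi$ over $L^{Q^P}$. It differs from $x^\perp$, so $X_0$ is proportional to $x\times\psi$. Hence, for every $j\in P\mathbb{Z}$, the vector $X_j$ is proportional to
\[\pi_j(\pi_0|_\Lambda)^{-1}(x\times\psi)=Nx,\]
where $N$ is a nonzero matrix over $L^{Q^P}$. Since $L/K$ is separable, a basis of $L^{Q^P}$ over $K^{Q^P}$ is also a basis of $L$ over $K$. Expanding $N$ in such a basis, we find a nonzero matrix $N'$ over $K^{Q^P}$ with $X_j\times N'x=0$. This proves Claim 5, contrary to the choice of $Q$.
\end{proof}

\section{The classification of subline sets}\label{sec:proofs}

We first draw some consequences from the level $q$.

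\begin{lemma}\label{lm:exact}
\begin{enumerate}[(i)]
\item $Y_{-1}^q\cdot x$ is a nonzero constant multiple of $R$.
\item The differential of $Y_0$ is nonzero at every node.
\item Let $Q>q$ be a power of $q$. If $B\subseteq\PG(2,Q)$ and $r\geq Q/2$, then $Q=q^2$ and $B$ is a hermitian curve.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We apply Lemma \ref{lm:S} to the level $q$. On a component of $S=Y_{-1}^q\cdot x$, each $Y_a$ is proportional to $Y_{a-1}^q$. By periodicity, $Y_{-1}$ is projectively constant there, so the component is a line. Thus $S/R$ is a product of distinct linear forms, fewer than $2r/q$ in number. In affine coordinates centred at any point, $S=U_0^q+sU_1^q+tU_2^q$. So all multiplicities of $S$ are congruent to $0$ or $1$ modulo $q$. A line dividing $S/R$ meets $\cA$ in at least $v/(q+1)$ points. At each of them $R$ has multiplicity $1$ or $q+1$, so a further line of $S/R$ passes through it. This is impossible, and $S/R$ is constant.

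(ii) By (i), $\deg Y_{-1}=r$, so the restriction of $Y_{-1}$ to $\ell_y$ has a simple zero at each node. By Lemma \ref{lm:rank}, two entries $A,A'$ of $Y_{-1}$ have independent differentials at a given node. Then $A\nabla A'-A'\nabla A$ vanishes there to order exactly $1$. This vector is orthogonal to $x$. It is also orthogonal to $\phi^q$, by \eqref{eq:jac} and Lemma \ref{lm:N}(ii). Hence it is a multiple of $Y_0=x\times\phi^q$, and (ii) follows.

(iii) Choose the vectors $y$ in $\FF_Q^3$. The form $Y_{-1}\cdot x^{Q/q}$ vanishes on $\cA$ and has degree less than $v$, so it is zero. Raising it to the $q$th power and using (i), we get $R(x)=0$ for all $x\in\FF_Q^3$. So every line of $\PG(2,Q)$ meets $B$ in $1$ or $q+1$ points. By Tallini Scafati's theorem \cite{TS}, such a set exists only if $Q=q^2$, and it is a Baer subplane or a unital. The first case is excluded by $r\geq Q/2$. A unital of $\PG(2,q^2)$ whose blocks are sublines is a hermitian curve by \cite{LP,FK}.
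\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:design}]
Let $Q$ be the largest level of $B$. By Proposition \ref{pr:nonex}, the $\Gamma_a$ and the $\tau_a$ are constants. The proof of Lemma \ref{lm:heights} shows that all $e_a$ are equal, so $Z$ is a vector of forms of degree $e_0$. The space $E_{m+1}$ is $\sigma$-invariant, hence it has height $0$ and is defined over $F$. Its $\sigma$-fixed vectors form an $\FF_Q$-space of dimension $m+1$, which defines a projective space $\Sigma\cong\PG(m,Q)$. Lemma \ref{lm:heights} gives
\begin{equation}\label{eq:dense}
1+Q+\cdots+Q^{m-1}\leq H_1\leq e_0<(1+2q^{-2})r.
\end{equation}

By Lemma \ref{lm:N}(iv), $Z$ is proportional to $\sigma Z$ on $\ell_y$, and hence to $\sigma^nZ=Z^{Q^n}$. So $Z$ maps $\ell_y$ to a single point $\tilde y\in\Sigma$, and $\pi_0(\tilde y)=y$. At a node, the differential of $Z$ has rank $2$ by Lemmas \ref{lm:exact}(ii) and \ref{lm:rank}. Its image is a line containing $\tilde y$ for all points $y$ of the block, and $\pi_0$ maps this line isomorphically onto the secant. Conversely, collinear points $\tilde y$ have collinear images. Therefore $\tilde B=\{\tilde y\mid y\in B\}$ is a subline set of order $q$ in $\Sigma$, with $\cD(\tilde B)\cong\cD(B)$. In particular, $m\geq 2$.

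If $Q=q$, then $\tilde B$ contains each of its secants. So it is a subspace of $\Sigma$, and we are done.

Let $Q>q$. By \eqref{eq:dense}, the tangents at a point of $\tilde B$ form a proportion less than $2q^{-2}$ of the lines of $\Sigma$ through it. Hence some plane contains at least $Q/2$ secants through this point. Lemma \ref{lm:exact}(iii), applied to the plane section, shows that $Q=q^2$ and that every such section is a hermitian curve. It remains to exclude $m\geq 3$.

The tangents at a point of $\tilde B$ form a set $T$ in the quotient space $\PG(m-1,Q)$. By what we have just seen, every line meets $T$ in exactly one point or in more than $Q/2+1$ points. Suppose that a line $\ell$ of the second kind is not contained in $T$. Every plane through $\ell$ contains a point of $T\setminus\ell$, since $T$ meets all lines. Joining it to the points of $T\cap\ell$, we find that at least $Q^2/4$ of the $Q^2$ points of this plane off $\ell$ belong to $T$. This makes $T$ too large. So $T$ is a proper subspace meeting all lines, that is, a hyperplane.

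Consequently, every plane spanned by points of $\tilde B$ meets $\tilde B$ in a hermitian curve. In a solid spanned by points of $\tilde B$, each such point lies on $q^4$ secants and on $q^4+q^2$ of these curves. The solid then contains $q^5+1$ points of $\tilde B$ and
\[\frac{(q^5+1)(q^4+q^2)}{q^3+1}\]
hermitian curves. The numerator is congruent to $q^2-1$ modulo $q^3+1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We return to arbitrary $F$ and $d$. Suppose first that $\cD(B)\cong\PG(m,q)$. An injective map $\PG(m,q)\to\PG(d,F)$ which preserves collinearity and has non-collinear image is induced by a semilinear map \cite{FF}. The image of the latter is an $\FF_q$-subspace defining $B$. It is $2$-scattered, because only collinear points of $\PG(m,q)$ have collinear images.

Now let $\cD(B)\cong\cH(q)$. By \cite{GSV}, for $q>2$ the image of any embedding of $\cH(q)$ in a pappian plane is a hermitian curve in a subplane of order $q^2$. So it suffices to show that $B$ is planar. Otherwise, take four non-coplanar points $P_0,\ldots,P_3$ of $B$, and a third point $P_4$ of the block through $P_1$ and $P_2$. Over the algebraic closure of $F$, a general projection onto a plane preserves $\cD(B)$. The cross-ratio of the images of the four lines $P_0P_i$ takes infinitely many values as the projection varies. By \cite{GSV} it always lies in $\FF_{q^2}$, a contradiction.
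\end{proof}

\end{document}
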